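# The Frobenius trace of G(m,m,n) in the exotic nilCoxeter algebra, for every n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Juteau and Young identified the Frobenius trace of $G(m,m,3)$ as a product of deformed affine Demazure operators. We do this for $G(m,m,n)$ for all $m$ and $n$, with an explicit word and the exact scalar. We give a formula for the scalar of an arbitrary word and evaluate it on two families. The first family consists of all elements when $n=3$. On the second, the scalar is $m^{n-1}$ times a generalized Kostka polynomial. We also find new relations in the exotic nilCoxeter algebra and settle the three conjectures of their paper. One of these is false for every $n\ge4$.

## 1. Introduction

### 1.1 Setting

We follow [EJY1]. Fix $n\ge3$ and $m\ge2$, and put
$$N=m\tbinom n2,\qquad \delta=(n-1,\dots,1,0).$$
Let $W$ be the affine symmetric group: the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its simple reflections are $s_i$ for $i\in\mathbb Z/n$, and $S_n=\langle s_1,\dots,s_{n-1}\rangle$.

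Let $R=\mathbb C[x_1,\dots,x_n]$, with the indices of the $x_i$ read modulo $n$. Let $z$ be an invertible parameter, and put $t=z^n$ and $v_i=z^ix_i$ for $i\in\mathbb Z$. Thus $v_{i+n}=tv_i$, and $W$ acts by $w(v_i)=v_{w(i)}$. The Demazure operators
$$\partial_i f=\frac{f-s_if}{x_i-zx_{i+1}}$$
satisfy
$$\partial_i^2=0,\qquad z\,\partial_i\partial_{i+1}\partial_i=\partial_{i+1}\partial_i\partial_{i+1},\qquad \partial_i\partial_j=\partial_j\partial_i\ \ (j\ne i\pm1).\tag{1}$$

For a word $\mathbf i=(i_1,\dots,i_\ell)$ put $\partial_{\mathbf i}=\partial_{i_1}\cdots\partial_{i_\ell}$. We write $\doteq$ for equality up to a sign and a possibly fractional power of $z$. Non-reduced words give $0$. The reduced words of $w$ give an operator $\partial_w$, well defined up to $\doteq$.

Now let $z=\zeta$ be a primitive $nm$-th root of unity. Then $W$ acts through $G(m,m,n)$, and the $\partial_i$ generate the *exotic nilCoxeter algebra* $NC(m,m,n)$. By [EJY1, §3], there is a Frobenius trace $J:R\to R^W$ of degree $-N$ with these properties:

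- $J\circ s_i=-J$ and $J(x^{m\delta})=1$.
- $J$ kills every monomial of degree $N$ whose exponent is not a permutation of $m\delta$.
- Every $R^W$-linear endomorphism of $R$ of degree $-N$ is a multiple of $J$.

So each word $\mathbf i$ of length $N$ has a scalar $\Xi(\mathbf i)$ with
$$\partial_{\mathbf i}=\Xi(\mathbf i)\,J,$$
and $\partial_{\mathbf i}$ is a Frobenius trace exactly when $\Xi(\mathbf i)\neq0$. Rotating the Dynkin diagram does not change $\Xi$. We write $\Xi(w)$ or $\Xi_n(w)$ when working up to $\doteq$.

### 1.2 Previous results

For $n=3$, each $w\ne1$ has a reduced word $w(a,b,i)$. It consists of an increasing cyclic word of length $a+1$ and a decreasing cyclic word of length $b+1$ ending in $i$, overlapping in one letter. The main theorem of [EJY1, §5.3], whose proof is completed in [EJY2], treats $a+b+1=3m$. It says that $\Xi\ne0$ if and only if $a,b\le2m$, and that in this case
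$$\Xi_3(w(a,b,i))\doteq m^2B(a,b),\qquad B(a,b)=\begin{bmatrix}2m-\lceil a/2\rceil-\lceil b/2\rceil\\ m-\lceil a/2\rceil\end{bmatrix}_t ,\tag{2}$$
with an explicit root of unity. The bracket is a Gaussian binomial coefficient.

For all $n$, [EJY1, §4.4] proves two *roundabout relations* of length $m(n-1)$.

To our knowledge, no word has previously been shown to give the Frobenius trace for $n\ge4$. The later paper [ET] treats all $n$ but at a generic parameter, and [BL] treats the undeformed affine nilCoxeter algebra.

### 1.3 New results

Put $y_i=x_i^{-1}$, and define
$$A_i=x_{i+1}\,\partial_i\,x_{i+1}^{-1},\qquad g_{\mathbf i}=A_{i_\ell}\cdots A_{i_1}(1).$$
We will see that $g_{\mathbf i}$ is a polynomial of degree $\ell$ in the $y_j$. Let $\Gamma(g)$ be the coefficient of $y^{m\delta}$ in $\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma(g)$.

**Theorem A.** *Let $z=\zeta$.*

*(a) Put $M=m(n-1)$. Let $\mathbf j$ be the concatenation, for $r=1,\dots,M$, of the blocks*
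$$(M-r+1,\ M-r+2,\ \dots,\ M-r+\lceil r/m\rceil).$$
*Then*
$$\partial_{\mathbf j}=\zeta^{\sum_{k=1}^{n-1}\binom{mk}{2}}\;m^{n-1}\,J.$$

*(b) For every word $\mathbf i$ of length $N$,*
$$\Xi(\mathbf i)=m^{n-1}\,\Gamma(g_{\mathbf i})\in m^{n-1}\mathbb Z[\zeta].$$

For example, when $(m,n)=(2,3)$, part (a) reads $\partial_1\partial_0\partial_2\partial_0\partial_1\partial_2=4\zeta J$.

The *code* of $w$ is $c(w)=(c_1,\dots,c_n)$, where $c_j=\#\{k>j: w(k)<w(j)\}$. The code is a bijection from $W$ to the vectors in $\mathbb N^n$ having a zero entry, and $\ell(w)=\sum c_j$ [BB].

Define $w\setminus j$ by deleting $j+n\mathbb Z$ from the domain of $w$ and $w(j)+n\mathbb Z$ from its target, and renumbering both in order. This is an affine permutation of period $n-1$, well defined up to rotation.

**Theorem B.** *Let $\ell(w)=N$ and $d=\max_jc_j(w)$.*

*(a) If $d<m(n-1)$, then $\partial_w=0$.*

*(b) If $d=m(n-1)$ and $n\ge4$, then*
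$$\Xi_n(w)=m\sum_{j:\,c_j=d}\eta_j\,\Xi_{n-1}(w\setminus j)$$
*for roots of unity $\eta_j$. Here $\Xi_{n-1}$ is taken with the same value of $t$.*

*(c) Suppose the $n-3$ largest entries of $c(w)$ are $m(n-1),m(n-2),\dots,3m$. Let $w(a,b,i)$ be the element left after deleting those positions. Then $\partial_w$ is a Frobenius trace if and only if $a,b\le2m$, and in that case $\Xi(w)\doteq m^{n-1}B(a,b)$.*

The hypothesis of (c) is empty for $n=3$, so (c) extends (2) to every rank. Its proof uses (2).

Next let $\mu=(\mu_1\ge\dots\ge\mu_n=0)$ be a partition, put $a_k=\mu_k-\mu_{k+1}$, and define
$$w_\mu(j)=n+1-j+n\mu_j-|\mu|\qquad(1\le j\le n).$$
These are the longest double coset representatives attached to dominant weights in the Satake correspondence. We have $\ell(w_\mu)=\binom n2+\sum_k a_kk(n-k)$.

Let $K_\mu(q)$ be the graded multiplicity of the $\mathfrak{sl}_n$-module of highest weight $(m-1)\delta$ in the fusion product of $\bigotimes_k V((n-k)\omega_k)^{\otimes a_k}$.

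**Theorem C.** *If $\ell(w_\mu)=N$, then $\Xi(w_\mu)\doteq m^{n-1}K_\mu(t^{-1})$.*

The fermionic formula [KSS, AK] makes this an explicit sum of products of Gaussian binomials:
$$K_\mu(q)=\sum_{\nu}\ \prod_{k=1}^{n-1}\prod_{i\ge1}q^{\nu^k_i(\nu^k_i-\nu^{k+1}_i)}\begin{bmatrix}P^k_i+\nu^k_i-\nu^k_{i+1}\\ P^k_i\end{bmatrix}_q .$$
Here $\nu^0=\nu^n=\emptyset$, and the sum is over partitions $\nu^1,\dots,\nu^{n-1}$ such that
$$|\nu^k|=\sum_l a_l(n-l)\min(k,l)-(m-1)(\delta_1+\dots+\delta_k),$$
$$P^k_i:=a_k\min(i,n-k)+\sum_{h\le i}(\nu^{k-1}_h-2\nu^k_h+\nu^{k+1}_h)\ge0\quad\text{for all }k,i.$$

For example, take $n=4$ and $a=(m-1,0,m-1)$. Then $K_\mu(1)$ is the $\mathfrak{sl}_2$-multiplicity of $V(m-1)$ in $V(3)^{\otimes(m-1)}$. For $m=2$ this is $0$, so $\partial_{w_\mu}=0$. For $m=5$ it is $11$, which is prime to $5$, so $\partial_{w_\mu}$ is a Frobenius trace.

Finally, let $\mathcal N$ be the abstract algebra with relations (1) at $z=\zeta$, graded by word length. For a $k$-subset $I\subset\mathbb Z/n$, put $w_I(j)=j-mk+mn\,\mathbf 1_I(j)$. This element has length $mk(n-k)$. In §6 we normalize $E_I\doteq\partial_{w_I}$ and put $\Theta_k=\sum_{|I|=k}E_I\in\mathcal N$.

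**Theorem D.**

*(a) $\Theta_k=0$ in $NC(m,m,n)$ for $1\le k\le n-1$. The cases $k=1$ and $k=n-1$ are the roundabout relations.*

*(b) For $S\subseteq\{1,\dots,n-1\}$, the algebra $\mathcal N/(\Theta_k:k\in S)$ has Hilbert series*
$$\frac{1-q^n}{(1-q)^n}\prod_{k\in S}\bigl(1-q^{mk(n-k)}\bigr).$$

*(c) $\mathcal N/(\Theta_1,\dots,\Theta_{n-1})$ is a finite-dimensional Frobenius algebra.*

It is conjectured in [EJY1, §6.3] that $\mathcal N/(\Theta_1,\Theta_{n-1})$ is always finite-dimensional, possibly Frobenius, and has a specified Hilbert series for $n=3$. Theorem D proves this for $n=3$. It disproves it for every $n\ge4$, where the Hilbert series has a pole of order $n-3$ at $q=1$. Part (c) is the corrected statement. The other two conjectures of [EJY1] have short proofs, given in §7.

We do not obtain a description by inequalities of all words with $\Xi\neq0$ when $n\ge4$. For a general word, our criterion is $\Gamma(g_{\mathbf i})\ne0$.

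## 2. A reciprocity law

Sections 2 and 3 hold for all $n\ge2$. Put $u_i=v_i^{-1}=z^{-i}y_i$. Direct substitution gives
$$A_i=y_i\pi_i,\qquad \pi_ig=\frac{u_{i+1}g-u_i\,s_ig}{u_{i+1}-u_i}.$$
The operator $\pi_i$ takes values in the $s_i$-invariants, is linear over the other variables, and satisfies
$$\pi_i(u_i^au_{i+1}^b)=\begin{cases}\ \ \sum_{c=a}^{b}u_i^cu_{i+1}^{a+b-c}&a\le b,\\[2pt] -\sum_{c=b+1}^{a-1}u_i^cu_{i+1}^{a+b-c}&a>b.\end{cases}\tag{3}$$
Hence $g_{\mathbf i}\in\mathbb Z[z^{\pm1}][y_1,\dots,y_n]$, and it is homogeneous of degree $\ell$.

We use a degenerate case of Cherednik's constant term pairing. Let $z\in\mathbb C$ with $|z|$ large, and put
$$D=\prod_{i=1}^n\ \prod_{j>i,\ j\not\equiv i}\Bigl(1-\frac{v_i}{v_j}\Bigr).$$
This is a holomorphic function of $x\in(\mathbb C^\times)^n$. Let $\mathrm{CT}$ denote the constant term of a Laurent expansion. It is invariant under permuting, rescaling and inverting the variables. Also $\mathrm{CT}(D)\ne0$, because it tends to $1$ as $z\to\infty$.

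**Lemma 1.** *For all Laurent polynomials $f,g$, we have $\mathrm{CT}(\partial_i(f)\,g\,D)=\mathrm{CT}(f\,A_i(g)\,D)$. Hence*
$$\mathrm{CT}(\partial_{\mathbf i}(f)\,D)=\mathrm{CT}(f\,g_{\mathbf i}\,D).\tag{4}$$

*Proof.* The reflection $s_i$ permutes the factors of $D$ other than $1-v_i/v_{i+1}$. So $D=(x_i-zx_{i+1})x_{i+1}^{-1}D_i$ with $D_i$ holomorphic and $s_i$-invariant. Therefore
$$\mathrm{CT}(\partial_i(f)gD)=\mathrm{CT}\bigl((f-s_if)\,gx_{i+1}^{-1}D_i\bigr)=\mathrm{CT}\bigl(f\cdot(1-s_i)(gx_{i+1}^{-1})\cdot D_i\bigr)=\mathrm{CT}(fA_i(g)D).\qquad\square$$

Let $*$ be the ring involution $x_j\mapsto x_{n+1-j}^{-1}$.

**Proposition 2 (reciprocity).** *For any two words $\mathbf i,\mathbf j$ of the same length and any $z\neq0$,*
$$\partial_{\mathbf i}(g_{\mathbf j}^*)=\partial_{\mathbf j}(g_{\mathbf i}^*).$$

*Proof.* Both sides are scalars and are Laurent polynomials in $z$, so we may take $|z|$ large. We have $(v_i/v_j)^*=v_{1-j}/v_{1-i}$, so $D^*=D$. Thus $\mathrm{CT}(g_{\mathbf j}^*g_{\mathbf i}D)=\mathrm{CT}(g_{\mathbf i}^*g_{\mathbf j}D)$. Now apply (4). $\square$

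By (4), the operator $\partial_{\mathbf i}$ determines $g_{\mathbf i}D$, and hence $g_{\mathbf i}$. So $g_w$ is well defined up to $\doteq$.

Suppose that $s_1,\dots,s_{n-1}$ are all right descents of $w$. For $1\le i<n$, a reduced word ending in $i$ shows that $g_w/y_i$ is $s_i$-invariant. So is $y^\delta/y_i$. Hence
$$g_w=y^\delta\,Q_w(u_1,\dots,u_n)$$
with $Q_w$ symmetric. Moreover $Q_w$ is a polynomial, because it contains no negative power of $u_n$.

For symmetric polynomials $F,G$, define $\langle F,G\rangle=\mathrm{CT}(F(v)G(u)D)/\mathrm{CT}(D)$. If $F$ is homogeneous of degree $\ell(w)-\binom n2$, then (4) gives
$$\partial_w\bigl(x^\delta F(v)\bigr)=\langle F,Q_w\rangle,\tag{5}$$
with the same reduced word used on both sides.

Put $p=t^{-1}$. Then $D=\prod_{1\le i<j\le n}(v_i/v_j;p)_\infty(pv_j/v_i;p)_\infty$, and
$$\sum_{\sigma\in S_n}\sigma(D)=D_{\rm sym}:=\prod_{i\ne j}(v_i/v_j;p)_\infty .$$
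So $D$ may be replaced by $D_{\rm sym}$ in the definition of $\langle\, ,\rangle$. This is therefore Macdonald's constant term scalar product with parameters $(p,0)$, normalized by $\langle1,1\rangle=1$.

We use the following standard facts about the Macdonald polynomials $P_\lambda=P_\lambda(\,\cdot\,;p,0)$ [M, VI.7 and VI.9]. They have coefficients in $\mathbb Z[p]$. They are unitriangular in the monomial symmetric polynomials for the dominance order. They satisfy
$$\langle P_\lambda,P_{\lambda'}\rangle=0\ \ (\lambda\ne\lambda'),\qquad \langle P_\lambda,P_\lambda\rangle=\prod_{i=1}^{n-1}(p;p)_{\lambda_i-\lambda_{i+1}}.\tag{6}$$

## 3. Degrees and leading terms

We have $ws_i>w$ if and only if $w(i)<w(i+1)$, if and only if $c_i\le c_{i+1}$. In that case the code of $ws_i$ arises from that of $w$ by
$$(c_i,c_{i+1})\mapsto(c_{i+1}+1,\ c_i).\tag{7}$$

Put $d_j(w)=\max_{k\le j}w(k)-j$. Call $j$ a *record* of $w$ if this maximum is attained at $k=j$. Since
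$$w(j)-j=c_j-\#\{k<j:w(k)>w(j)\},$$
every record satisfies $d_j=c_j$. If $j$ is not a record, the maximum is attained at a record $k<j$, and then $d_j<d_k$ and $c_j<c_k$.

Consequently, *the functions $j\mapsto d_j$ and $j\mapsto c_j$ have the same maximum and the same maximizers, and all the maximizers are records.*

**Lemma 3.**

*(a) The degree of $g_w$ in $u_j$ is at most $d_j(w)$.*

*(b) If $j$ is a record, the coefficient of $u_j^{c_j}$ in $g_w$ is $\doteq g_{w\setminus j}$. The latter is formed from the remaining variables $u_k$, in order, with the same $t$.*

*Proof.* Both parts are clear for $w=1$. Assume them for $w$, let $w(i)<w(i+1)$, and put $e=d_{i+1}(w)$. Recall that $g_{ws_i}\doteq u_i\pi_ig_w$.

(a) We have $d_j(ws_i)=d_j(w)$ for $j\not\equiv i$, and $d_i(ws_i)=e+1\ge d_i(w)$. So the exponents $a,b$ of $u_i,u_{i+1}$ in any monomial of $g_w$ satisfy $a\le e+1$ and $b\le e$. By (3), $\pi_ig_w$ has degree at most $e$ in each of $u_i$ and $u_{i+1}$. The other degrees do not increase. This proves (a).

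(b) Let $j$ be a record of $ws_i$. Then $j\not\equiv i+1$.

If $j\not\equiv i$, then $j$ is a record of $w$ with the same $c_j$. Extracting the coefficient of $u_j^{c_j}$ commutes with $u_i\pi_i$. Also $(ws_i)\setminus j=(w\setminus j)s_{i'}>w\setminus j$, where $i'$ is the new number of position $i$. The claim follows by induction.

If $j=i$, then $i+1$ is a record of $w$. So $c_{i+1}(w)=e$ and $d_i(w)\le e$, and now $a,b\le e$. By (3), $\pi_i(u_i^au_{i+1}^b)$ contains $u_i^e$ only if $b=e$, and then with coefficient $u_{i+1}^a$. Thus the coefficient of $u_i^{e+1}$ in $u_i\pi_ig_w$ is the coefficient of $u_{i+1}^e$ in $g_w$, with $u_i$ renamed $u_{i+1}$. Since $(ws_i)\setminus i=w\setminus(i+1)$, the claim follows by induction. $\square$

The *shape* of a monomial is its exponent vector sorted into decreasing order.

**Lemma 4.** *The monomial $y^{c(w)}$ occurs in $g_w$, and every other monomial of $g_w$ has lexicographically smaller shape. If $ws_i>w$, the coefficient of $y^{c(ws_i)}$ in $A_ig_w$ is $z^{c_{i+1}-c_i}$ times the coefficient of $y^{c(w)}$ in $g_w$.*

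*Proof.* We prove the first statement by induction on $n$, starting from the trivial group for $n=1$.

Let $d=\max c_j$. By Lemma 3(a), all exponents in $g_w$ are at most $d$, and $y_j$ can have exponent $d$ only if $c_j=d$. Such a $j$ is a record, so it contributes to no other code entry. Hence $c(w\setminus j)$ is $c(w)$ with $c_j$ removed. Now apply Lemma 3(b) and the induction hypothesis.

For the second statement, consider a monomial of $g_w$ that contributes to $y^{c(ws_i)}$. It agrees with $y^{c(w)}$ outside positions $i$ and $i+1$. By (3) and (7), one of its exponents in those two positions is at least $c_{i+1}$. So its shape is at least that of $y^{c(w)}$, and it must equal $y^{c(w)}$. Finally, for $a\le b$, the coefficient of $y_i^{b+1}y_{i+1}^a$ in $A_i(y_i^ay_{i+1}^b)$ is $z^{b-a}$. $\square$

## 4. Proofs of Theorems A and B

### Proof of Theorem A(a)

We follow the code along $\mathbf j$ using (7). Consider block $r$, and put $h=M-r+1$ and $k=\lceil r/m\rceil\le n-1$.

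Inductively, just before this block, all nonzero code entries lie in the window of positions $h+1,\dots,h+k$ modulo $n$. In particular $c_h=0$. The block moves this zero across the window. Each entry of the window moves one step left and increases by $1$.

So $\mathbf j$ is reduced. The $l$-th entry of the window is increased in exactly $m(n-l)$ blocks, and the final window is $1,\dots,n-1$. Hence the element $w$ of $\mathbf j$ has code $m\delta$.

At every step $c_i=0$. So in Lemma 4, an entry with final value $c$ contributes $0+1+\dots+(c-1)$ to the exponent of $z$. Therefore
$$g_{\mathbf j}=\kappa\,y^{m\delta}+(\text{smaller shapes}),\qquad \kappa=z^{\sum_k\binom{mk}2}.\tag{8}$$

The code $m\delta$ is strictly decreasing, so $s_1,\dots,s_{n-1}$ are right descents of $w$, and $g_{\mathbf j}=y^\delta Q_w$. Put $\lambda=(m-1)\delta$, and let $\gamma$ be the power of $z$ with $v^\lambda=\gamma x^\lambda$. By (8), the lexicographically largest term of $Q_w$ is $\kappa y^\lambda=\kappa\gamma u^\lambda$. Hence $Q_w$ equals $\kappa\gamma P_\lambda$ plus a combination of other Macdonald polynomials.

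Put $f=\gamma^{-1}x^\delta P_\lambda(v)$. By (5) and (6),
$$\partial_{\mathbf j}(f)=\kappa\,(p;p)_{m-1}^{\,n-1}.$$
The coefficients of $f$ are Laurent polynomials in $z$, so we may specialize to $z=\zeta$. Then $p$ is a primitive $m$-th root of unity, so $(p;p)_{m-1}=m$.

It remains to show that $J(f)=1$. The monomials of $f$ are $x^{\delta+\alpha}$, where $\alpha$ lies in the convex hull of $S_n\lambda$. In the Euclidean norm,
$$\|\delta+\alpha\|\le\|\delta\|+\|\lambda\|=\|m\delta\|,$$
with equality only for $\alpha=\lambda$. So only $x^{m\delta}$ contributes to $J(f)$, and its coefficient in $f$ is $1$. Thus $\Xi(\mathbf j)=\kappa m^{n-1}$. $\square$

### Proof of Theorem A(b)

Let $z=\zeta$. Consider the functionals $g\mapsto J(g^*)$ and $\Gamma$ on polynomials of degree $N$ in $y$.

Both vanish on monomials whose shape is not $m\delta$. Both change sign under $s_1,\dots,s_{n-1}$, because $*$ conjugates $s_i$ to $s_{n-i}$. Both are nonzero on $y^{m\delta}$. So they are nonzero multiples of each other, and Proposition 2 becomes
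$$\Xi(\mathbf i)\,\Gamma(g_{\mathbf j})=\Xi(\mathbf j)\,\Gamma(g_{\mathbf i}).$$
For the word $\mathbf j$ of part (a), we have $\Gamma(g_{\mathbf j})=\kappa$ by (8), and $\Xi(\mathbf j)=\kappa m^{n-1}$. This gives the formula. Integrality follows from (3). $\square$

### Proof of Theorem B

Up to $\doteq$, $\Gamma(g_w)$ is the alternating sum of the coefficients of the monomials $u^{\sigma(m\delta)}$ in $g_w$. Each such monomial has exactly one exponent equal to $m(n-1)$.

If $d<m(n-1)$, none of them occurs, by Lemma 3(a). With Theorem A(b), this proves (a).

If $d=m(n-1)$, the exponent $d$ can occur only at positions $j$ with $c_j=d$. By Lemma 3(b), the monomials with exponent $d$ at $j$ contribute $\doteq\Gamma(g_{w\setminus j})$. Applying Theorem A(b) for $n$ and for $n-1$ gives (b).

For (c), apply (b) repeatedly and then use (2). Each deletion removes the largest code entry and preserves the others. The sum in (b) has a single term at every stage, unless we reach period $4$ with a code of shape $(3m,3m,0,0)$. In that case both deletions give a cyclic word of length $3m$, which has $b=3m-1>2m$. Both terms then vanish by the case $n=3$, as (c) asserts. $\square$

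## 5. Proof of Theorem C

Let $\widehat W$ be the group of all bijections of $\mathbb Z$ commuting with $i\mapsto i+n$. It also acts by $v_i\mapsto v_{w(i)}$. It contains $\rho:i\mapsto i+1$, and
$$\rho\,\partial_i\,\rho^{-1}=z^{-1}\partial_{i+1}.\tag{9}$$
For $I\subset\mathbb Z/n$, let $T_I\in\widehat W$ add $n$ to the integers in the classes of $I$. It multiplies $v_i$ by $t$ for $i\in I$.

We use Shi's length formula (see [BB]):
$$\ell(w)=\sum_{1\le i<j\le n}\Bigl|\Bigl\lfloor\frac{w(j)-w(i)}n\Bigr\rfloor\Bigr|.\tag{10}$$

**Step 1: difference operators.** Let $r_k\in S_n$ send $i$ to $i+n-k$ for $i\le k$, and to $i-k$ for $i>k$. It has length $k(n-k)$, and $r_k\rho^k=T_{\{n-k+1,\dots,n\}}$. With $w_0$ the longest element of $S_n$, we get
$$w_\mu=\rho^{-|\mu|}(r_{n-1}\rho^{n-1})^{a_{n-1}}\cdots(r_1\rho)^{a_1}\,w_0 .$$
Moving the powers of $\rho$ to the left gives a word for $w_\mu$ with $\binom n2+\sum a_kk(n-k)$ letters. By (10), this word is reduced.

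For a symmetric polynomial $F(v)$ we have $\partial_{w_0}(x^\delta F)\doteq F$ and $\rho^kF=T_{\{1,\dots,k\}}F$. The classical symmetrization formula for the divided difference $\partial_{r_k}$ then gives $\partial_{r_k}\rho^kF\doteq L_kF$, where
$$L_k=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac1{v_i-v_j}\ T_I .$$
In such sums, the indices lie in $\{1,\dots,n\}$. By (5), for $F$ homogeneous of degree $N-\binom n2$ and $|z|$ large,
$$\langle F,Q_{w_\mu}\rangle\doteq\langle L_{n-1}^{a_{n-1}}\cdots L_1^{a_1}F,\ 1\rangle,\tag{11}$$
with a factor independent of $F$.

**Step 2: adjoints.** For $i\in I$ and $j\notin I$, put $D_{ij}=(v_i/v_j;p)_\infty(v_j/v_i;p)_\infty$. The function
$$\frac{D_{ij}}{v_i-v_j}=v_i^{-1}(v_i/v_j;p)_\infty(pv_j/v_i;p)_\infty$$
is holomorphic, and $T_I^{-1}$ sends it to $t\,u_i^2(u_i-u_j)^{-1}D_{ij}$. The other factors of $D_{\rm sym}$ are fixed by $T_I$. Since $\mathrm{CT}$ is $T_I$-invariant,
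$$\langle L_kF,G\rangle=t^{k(n-k)}\langle F,M_{k,n-k}G\rangle,$$
where
$$M_{k,l}=\sum_{|I|=k}\ \prod_{i\in I}u_i^{\,l}\prod_{i\in I,\,j\notin I}\frac{u_i}{u_i-u_j}\ T_I^{-1}.$$
Note that $T_I^{-1}$ multiplies $u_i$ by $t$ for $i\in I$. The form $\langle\,,\rangle$ is nondegenerate by (6), so (11) yields
$$Q_{w_\mu}\doteq M_{1,n-1}^{a_1}M_{2,n-2}^{a_2}\cdots M_{n-1,1}^{a_{n-1}}(1).$$

**Step 3: fusion products.** Di Francesco and Kedem [DFK, Theorem 5.7] prove the following. Apply to $1$ a product of operators $M_{k,l}$, with $l$ weakly decreasing from left to right. Up to a power of $t$, the result is the graded character of the fusion product of the corresponding modules $V(l\omega_k)$, in the grading variable $t^{-1}$.

So the coefficient of the Schur polynomial $s_{(m-1)\delta}(u)$ in $Q_{w_\mu}$ is $\doteq K_\mu(t^{-1})$. This is an identity of Laurent polynomials in $z$. By the bialternant formula, that Schur coefficient is $\doteq\Gamma(y^\delta Q_{w_\mu})$. Set $z=\zeta$ and apply Theorem A(b). $\square$

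## 6. Proof of Theorem D

Let $z=\zeta$. We work in the skew group algebra $\mathcal Q=\operatorname{Frac}(R)\rtimes\widehat W$, writing coefficients to the right of group elements.

In $\mathcal Q$ we have $\partial_i=(1+s_i)\alpha_i^{-1}$, where $\alpha_i=x_i-\zeta x_{i+1}$, and the relations (1) hold. For a reduced word $(i_1,\dots,i_\ell)$ of $w$, put $\beta_h=s_{i_\ell}\cdots s_{i_{h+1}}(\alpha_{i_h})$. Then
$$\partial_w=w\cdot(\beta_1\cdots\beta_\ell)^{-1}+(\text{terms with }w'<w).\tag{12}$$
Up to $\doteq$, the $\beta_h$ are the forms $v_a-v_b$ with $a<b$ and $w(a)>w(b)$, where $(a,b)$ is taken modulo $(n,n)$.

By (12), the $\partial_w$ are linearly independent in $\mathcal Q$. They span $\mathcal N$, so $\mathcal N$ embeds in $\mathcal Q$ with basis $\{\partial_w\}$.

We have $w_I=\rho^{-mk}T_I^m$. Its inversions are the pairs $(a,b)$ with $a\in I$, $b\notin I$ and $0<b-a<mn$. So its $\beta_h$ are pairwise non-proportional, and their product is $\doteq C_I^{-1}$, where
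$$C_I=\prod_{i\in I,\,j\notin I}(v_i^m-v_j^m)^{-1}.$$
Define $E_I$ to be the multiple of $\partial_{w_I}$ with leading term $w_IC_I$. Analogous orbit sums in the undeformed algebra appear in [BBTZ, BL].

**Lemma 5.** *In $\mathcal Q$ we have $\Theta_k=\sum_{|I|=k}w_IC_I$.*

*Proof.* Put $\ell=mk(n-k)$. We first show that no $w'$ of length $\ell-1$ occurs in $\Theta_k$.

Suppose $w'$ occurs in $E_I$. It arises by omitting a unique letter, say the $h$-th, from a reduced word of $w_I$. Then $w'=w_Ir$, where $r$ is an affine transposition $(a,b)$ with $a\in I$, $b\notin I$ and $\beta_h\doteq v_a-v_b$. The coefficient of $w'$ in $E_I$ is
$$C_{I,w'}=C_I\prod_{h'<h}\frac{\beta_{h'}}{r(\beta_{h'})}.$$
The product equals $1$ on the hyperplane $v_a=v_b$. Moreover, $C_{I,w'}$ is a nonzero constant times the leading coefficient of $\partial_{w'}$ divided by $v_a-v_b$.

Let $I'$ be $I$ with the class of $a$ replaced by the class of $b$. Then $w'=w_{I'}r'$, where $r'$ is the affine transposition $(b-mn,a)$. So $w_{I'}$ also covers $w'$, and the hyperplane is the same, since $v_{b-mn}=v_b$.

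No third element $w_{I''}$ covers $w'$. Indeed, reducing modulo $n$ shows that its transposition would exchange the same two classes. Then $I''$ would agree with $I$ outside those classes.

The ratio $C_{I,w'}/C_{I',w'}$ is constant. It therefore equals the restriction of $C_I/C_{I'}$ to $v_a=v_b$, which is $-1$. So the two contributions cancel.

All the $w_I$ act on $R$ by the same automorphism $\omega=\rho^{-mk}$. For linear $f$, the Leibniz rule shows that $\Theta_kf-\omega(f)\Theta_k$ is a $\mathbb C$-linear combination of the $\partial_{w'}$ with $\ell(w')=\ell-1$. By the above, no group element of that length occurs in it. So it is zero, by (12).

Hence every group element occurring in $\Theta_k$ acts on $R$ as $\omega$. Such an element has the form $j\mapsto j-mk+mn\lambda_j$, with $\lambda\in\mathbb Z^n$ and $\sum\lambda_j=k$. By (10), its length is $m\sum_{i<j}|\lambda_i-\lambda_j|$. If two entries of $\lambda$ differ by at least $2$, moving a unit from the larger to the smaller strictly decreases this sum. So the length exceeds $\ell$ unless $\lambda\in\{0,1\}^n$. Thus only the $w_I$ occur. $\square$

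### Proof of (a)

By Lemma 5, $\Theta_k$ acts on $R$ as $\omega\circ\sum_IC_I$. The sum is symmetric in the $v_i^m$ and has at most simple poles along $v_i^m=v_j^m$. So it is a polynomial. It has negative degree, so it is zero.

For $k=1$ or $k=n-1$, the $w_I$ are given by the $n$ rotations of a cyclic word of length $m(n-1)$. We have $E_{I+1}=\rho E_I\rho^{-1}$. By (9), successive rotations therefore have coefficients in the ratio $\zeta^{-m(n-1)}=\zeta^m$. These are the relations of [EJY1, §4.4]. $\square$

### Proof of (b)

The element $Z_k=\sum_IT_I^mC_I$ is central in $\mathcal Q$, and $\Theta_k=\rho^{-mk}Z_k$. So the $\Theta_k$ commute with each other, and $\Theta_k\partial_i\doteq\partial_{i-mk}\Theta_k$. In particular they are normal elements of $\mathcal N$.

For $w\in W$ and a $k$-subset $H\subset\{1,\dots,n\}$, put $w^H(j)=w(j)-mk+mn\,\mathbf 1_H(j)$. Then $\Theta_k\partial_w$ is a combination, with nonzero coefficients, of those $\partial_{w^H}$ with $\ell(w^H)=\ell(w)+mk(n-k)$.

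Write $\epsilon_{ij}=\lfloor(w(j)-w(i))/n\rfloor$ for $1\le i<j\le n$. By (10), the length condition says:

- $\epsilon_{ij}\ge0$ whenever $j\in H$ and $i\notin H$;
- $\epsilon_{ij}\le0$ whenever $i\in H$ and $j\notin H$.

For such $H$, every inversion of the sequence $(w(1),\dots,w(n))$ persists in $w^H$. No new inversion appears precisely when $H$ is the set of positions of the $k$ largest entries. This particular $H$ satisfies the length condition. Write $F_kw$ for the resulting element. Then $\Theta_k\partial_w$ is a nonzero multiple of $\partial_{F_kw}$, plus terms whose sequences have strictly more inversions.

The map $F_k$ preserves the relative order of the entries. It adds $mn$ to the gap between the $k$-th and $(k+1)$-st largest entries, and fixes the other gaps. No gap is divisible by $n$. So each $w$ is uniquely of the form $F_1^{e_1}\cdots F_{n-1}^{e_{n-1}}b$, where $e_k\ge0$ and all gaps of $b$ are less than $mn$.

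By triangularity, the elements
$$\Theta_1^{e_1}\cdots\Theta_{n-1}^{e_{n-1}}\,\partial_b$$
form a basis of $\mathcal N$. Hence the $\Theta_k$, in any order, form a regular sequence of normal elements. By the code bijection, $\mathcal N$ has Hilbert series $(1-q^n)/(1-q)^n$. Part (b) follows. $\square$

### Proof of (c)

The quotient $\bar{\mathcal N}=\mathcal N/(\Theta_1,\dots,\Theta_{n-1})$ is finite-dimensional by (b). We compute $\operatorname{Ext}_{\mathcal N}(\mathbb C,\mathcal N)$, where $\mathbb C$ is the trivial module.

For $X\subseteq\mathbb Z/n$, put $\mathcal M_X=\mathcal N/\sum_{i\in X}\mathcal N\partial_i$. It has a basis indexed by the $w$ with no right descent in $X$. The signed quotient maps form a complex
$$0\to\mathcal M_\emptyset\to\bigoplus_{|X|=1}\mathcal M_X\to\dots\to\bigoplus_{|X|=n-1}\mathcal M_X\to\mathbb C\to0 .$$
Its $w$-component is the complex of subsets of the right ascent set of $w$. That set is nonempty because $W$ is infinite. So the complex is exact.

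For a proper subset $X$, the $\partial_i$ with $i\in X$ generate a finite-dimensional algebra $\mathcal N_X$. It is Frobenius, via the coefficient of its longest element. The algebra $\mathcal N$ is free over $\mathcal N_X$ on both sides. Hence
$$\operatorname{Ext}^h_{\mathcal N}(\mathcal M_X,\mathcal N)=\operatorname{Ext}^h_{\mathcal N_X}(\mathbb C,\mathcal N)=0\qquad(h>0),$$
so the resolution above computes $\operatorname{Ext}_{\mathcal N}(\mathbb C,\mathcal N)$.

The space $\operatorname{Hom}(\mathcal M_X,\mathcal N)$ is spanned by the $\partial_w$ whose left descent set contains $X$. So the $w$-component of the dual complex is the complex of subsets of the left descent set of $w$. It is exact unless $w=1$. Therefore $\operatorname{Ext}^{n-1}_{\mathcal N}(\mathbb C,\mathcal N)$ is one-dimensional.

Rees's lemma [L, §3] says that if $\theta$ is a regular normal homogeneous element of positive degree in a connected graded algebra $\mathcal B$, then
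$$\operatorname{Ext}^{h+1}_{\mathcal B}(\mathbb C,\mathcal B)\cong\operatorname{Ext}^h_{\mathcal B/(\theta)}(\mathbb C,\mathcal B/(\theta))$$
as vector spaces. Applying it $n-1$ times shows that the left socle of the local algebra $\bar{\mathcal N}$ is one-dimensional. A linear form that is nonzero on the socle then has no nonzero left ideal in its kernel. So $\bar{\mathcal N}$ is Frobenius. $\square$

## 7. The two remaining conjectures

**Proposition 6** (conjectured in [EJY1, §4.1]). *For formal $z$, the relations (1) present the algebra generated by the $\partial_i$, and $\{\partial_w\}_{w\in W}$ is a basis.*

*Proof.* The $\partial_w$ span the abstract algebra. For formal $z$, the group $W$ acts faithfully on the polynomial ring. By Dedekind's lemma, its elements are linearly independent over the fraction field. The triangular expansion (12) holds for formal $z$ too, so the operators $\partial_w$ are linearly independent. $\square$

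**Proposition 7** (conjectured in [EJY1, §6.3]). *The algebra $NC(m,m,n)$ has a $\mathbb C$-linear anti-involution fixing every $\partial_i$.*

*Proof.* The polynomial
$$\partial_i(f)\,g-f\,\partial_i(g)=\frac{f\,s_i(g)-s_i(f)\,g}{\alpha_i}$$
is $s_i$-invariant, so $J$ kills it. Thus each $\partial_i$ is self-adjoint for the perfect symmetric form $(f,g)\mapsto J(fg)$. Taking adjoints is the required anti-involution. $\square$
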